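# Exact Geodesic Structure of the Schwarzschild Black Hole for Arbitrary Rainbow Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the motion of massless and massive particles in the Schwarzschild black hole of rainbow gravity, with arbitrary rainbow functions of the energy measured in free fall. The problem separates in momentum space. This gives every orbit by quadratures, a classification of the orbits, and the exact capture cross-section. Kepler's third law survives every deformation, but the global structure does not. The cross-section vanishes, and all non-radial orbits avoid the singularity, exactly when the ratio of the energy to the 3/2 power of the momentum is unbounded at high momentum. The shadow is nonzero and achromatic only if the two rainbow functions coincide. When there are no stable photon orbits, the shadow determines the dispersion relation, with an optimal stability bound. Finally, exactly two families of dispersion relations close all bound orbits, a quadratic one and a sextic one.

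## I. Introduction

Many approaches to quantum gravity suggest that the relation between energy and momentum changes near the Planck scale. Rainbow gravity [1] describes this change by two functions $f$ and $g$ of the energy of a probe. A black hole is a natural place to examine them, since it can blueshift a probe without limit.

Leiva, Saavedra and Villanueva [2] studied the Schwarzschild geodesics in this theory, with two choices of $f$ and $g$ as examples. They concluded that the geodesic structure is essentially that of general relativity. In their treatment $f$ and $g$ are evaluated at the conserved energy, so they are constant along each orbit. In Ref. [1], however, the argument of these functions is the energy measured by a freely falling observer, which varies along the orbit.

Later work has used a local energy. Barcaroli et al. [3] formulated the $\kappa$-Poincaré relation on curved spacetime and studied circular orbits in the static frame, leaving other frames open. Läänemets, Hohmann and Pfeifer [4] treated general deformations to first order, and the static $\kappa$-Poincaré case to all orders. In the equivalent language of optical media, Tsupko [5] solved the problem for an arbitrary refractive index $n$ in the static frame, which is singular at the horizon. The work closest to ours is that of Bezděková, Tsupko and Pfeifer [6] on infalling media. They allow a general radial profile and obtain analytic deflection angles for $n^2=a_0+a_1/\omega+a_2/\omega^2$, and perturbatively near a cold plasma. A general frequency dependence is left there to numerical methods, because one cannot solve for the radial momentum.

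Radial dispersive rays in the free-fall frame are familiar from studies of Hawking radiation [7,8]. It is also known that superluminal rays can cross a horizon outwards (see, e.g., [9]), and that dispersive waves on a draining vortex have circular rays [10].

Here we solve the non-radial problem in the free-fall frame, on both sides of the horizon, for an arbitrary dispersion relation and without expanding in the Planck length. The key step is to solve for the position in terms of the momentum, instead of the reverse. We then decide exactly when the conclusion of Ref. [2] holds for light. To our knowledge, Results 1–6 below are new.

Section II defines the model. Section III derives the general solution and applies it to null and time-like motion. Section IV discusses the results. We set $G=c=\hbar=1$.

## II. Rainbow Gravity

A particle with local energy $\omega$ and local momentum of modulus $k$ obeys

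$$\omega^2f^2(\omega)-k^2g^2(\omega)=m^2,\qquad\text{that is,}\qquad k=K(\omega)\equiv\frac{\sqrt{\omega^2f^2-m^2}}{g}. \tag{1}$$

We assume only that $K$ is smooth on an interval $(\omega_0,\omega_*)$, with $K'>0$ and $K\to0$ as $\omega\to\omega_0$. Its inverse is written $\omega=\Omega(k)$, for $0<k<k_*$, and $v=\Omega'(k)>0$ is the group velocity. Both $\omega_*$ and $k_*$ may be infinite. If both are finite, they act as a cutoff on the range in which (1) is trusted.

Suppose first that $f$ and $g$ are evaluated at the conserved energy $E$, as in Ref. [2]. With $F=1-2M/r$, the mass shell is

$$\frac{f^2E^2}{F}-g^2\left(Fp_r^2+\frac{L^2}{r^2}\right)=m^2 .$$

Dividing by $g^2$ gives the Schwarzschild mass shell with energy $fE/g$ and mass $m/g$. With this prescription no choice of $f$ and $g$ can produce a new type of orbit.

We use the local energy instead. As in Ref. [3], this requires a field of observers. We take it to be stationary, spherically symmetric, freely falling and at rest at infinity. Such observers have unit Killing energy, so their radial velocity is $\pm w$, with $w=\sqrt{2M/r}$. Regularity on the future horizon selects the infalling ones. In Painlevé–Gullstrand coordinates their velocity is $u=\partial_T-w\,\partial_r$, and the rainbow metric is

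$$ds^2=-\frac{dT^2}{f^2(\omega)}+\frac{(d\mathbf x+w\,\hat{\mathbf r}\,dT)^2}{g^2(\omega)},\qquad r=|\mathbf x|>0. \tag{2}$$

With $E=-p_T$ we have $\omega=-u^\mu p_\mu=E+w\,\hat{\mathbf r}\cdot\mathbf p$ and $k=|\mathbf p|$. The mass shell (1) becomes

$$E=H(\mathbf x,\mathbf p)\equiv\Omega(k)-\sqrt{\frac{2M}{r}}\;\hat{\mathbf r}\cdot\mathbf p. \tag{3}$$

As in Refs. [3–6], the geodesics are the Hamiltonian trajectories of the mass shell. For $f=g=1$ they are the usual geodesics. The same equations describe light in a freely falling medium of index $n=K(\omega)/\omega$.

## III. Geodesics

Let a dot denote $d/dT$. Hamilton's equations for (3) are

$$\dot{\mathbf x}=v\,\frac{\mathbf p}{k}-w\,\hat{\mathbf r},\qquad \dot{\mathbf p}=\frac wr\left[\mathbf p-\frac32(\hat{\mathbf r}\cdot\mathbf p)\,\hat{\mathbf r}\right]. \tag{4}$$

The vector $\mathbf x\times\mathbf p$ is conserved, so the motion is planar. Suppose that its modulus $L$ is positive. Let $\phi$ and $\theta$ be the polar angles of $\mathbf x$ and $\mathbf p$ in the plane, and put $\alpha=\theta-\phi\in(0,\pi)$. Then

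$$L=rk\sin\alpha,\qquad E=\Omega(k)-wk\cos\alpha, \tag{5}$$

and (4) gives

$$\frac{\dot k}{k}=\frac{w}{2r}(2-3\cos^2\alpha),\qquad \dot\theta=\frac{3w}{2r}\sin\alpha\cos\alpha,\qquad \dot\phi=\frac{v\sin\alpha}{r}. \tag{6}$$

**Separation.** Eliminating $r$ from (5), we find that the variables $k$ and $\alpha$ separate:

$$U(k)\equiv\frac{\Omega(k)-E}{k^{3/2}}=\sqrt{\frac{2M}{L}}\;S(\alpha),\qquad S(\alpha)\equiv\cos\alpha\sqrt{\sin\alpha}. \tag{7}$$

The right side does not involve the rainbow functions. We have

$$S'=\frac{3\cos^2\alpha-2}{2\sqrt{\sin\alpha}} .$$

Put $\alpha_0=\arccos\sqrt{2/3}$. Then $S$ rises from $0$ to $S_0=(2/3\sqrt3)^{1/2}$ on $(0,\alpha_0)$, falls to $-S_0$ on $(\alpha_0,\pi-\alpha_0)$, and rises to $0$ on $(\pi-\alpha_0,\pi)$. Motion is therefore allowed exactly where $|U|\le\lambda$, that is,

$$V_-(k)\le E\le V_+(k),\qquad V_\pm(k)=\Omega(k)\pm\lambda k^{3/2},\qquad \lambda^2=\frac{4M}{3\sqrt3\,L}. \tag{8}$$

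The functions $V_\pm$ are effective potentials in momentum space.

To solve (7), write $\sin\alpha=(2/\sqrt3)\sin\psi$ with $0<\psi\le\pi/3$. Since $S^2=\sin\alpha-\sin^3\alpha=S_0^2\sin3\psi$, we obtain

$$r(k)=\frac{\sqrt3\,L}{2k\sin\psi},\qquad \psi=\frac\chi3\ \ \text{or}\ \ \frac{\pi-\chi}{3},\qquad \chi=\arcsin\frac{U(k)^2}{\lambda^2}, \tag{9}$$

and $\cos\alpha$ has the sign of $\Omega-E$. The remaining coordinates follow from (6):

$$\theta=\int\frac{3\sin\alpha\cos\alpha}{2-3\cos^2\alpha}\,\frac{dk}{k},\qquad T=\int\frac{2r}{w\,(2-3\cos^2\alpha)}\,\frac{dk}{k},\qquad \phi=\theta-\alpha. \tag{10}$$

We call $\psi=\chi/3$ the *outer arc*. There $\cos^2\alpha>2/3$ and $k$ decreases. We call $\psi=(\pi-\chi)/3$ the *inner arc*. There $k$ increases and $r<\sqrt3L/k$. On both arcs $r\ge L/k$.

**Classification.** From (5)–(7),

$$\dot\alpha=\frac{\sin\alpha}{r}\left(\frac32w\cos\alpha-v\right)=-\frac{\sin\alpha}{r}\,k^{3/2}\,U'(k). \tag{11}$$

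Thus the flow on the curve (7) in the $(k,\alpha)$ plane stops only where $|U|=\lambda$ and $U'=0$. These points are the circular orbits. Away from them the curve is smooth, and each of its components is a single orbit.

Let $J=(k_1,k_2)$ be a component of the open set $\{|U|<\lambda\}$. The inner arc is defined over all of $J$. So is the outer arc, except at $k=K(E)$ if this point lies in $J$. There $\chi\to0$ and $r\to\infty$. Since $k$ decreases on the outer arc, its part with $k<K(E)$ arrives from infinity, and its part with $k>K(E)$ leaves to infinity.

We call an end $k_i\in(0,k_*)$ *regular* if $U'(k_i)\neq0$. At a regular end the two arcs join smoothly. If $U'(k_i)=0$, both arcs tend to a fixed point of the flow, which takes infinite time. Finally, $k_1=0$ requires $E=\omega_0$, since otherwise $|U|\to\infty$ as $k\to0$. We have proved the following.

**Result 1.** *Every non-radial, non-circular orbit lies over one interval $J$ and is given by (9) and (10). If both ends of $J$ are regular, the orbit is a scattering orbit when $K(E)\in J$. Otherwise it is bound, with $k$, $\alpha$ and $r$ periodic. The only other possibilities at an end are:*

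- *$U'(k_i)=0$, and both arcs are asymptotic to a circular orbit;*
- *$k_2=k_*$, and the inner arc runs to $k_*$ (capture) while the outer arc emerges from $k_*$;*
- *$k_1=0$, so that $E=\omega_0$ and $r\to\infty$ on both arcs.*

**Circular orbits.** By (6) and (11), a circular orbit has $\cos^2\alpha=2/3$ and $v=\frac32w\cos\alpha$. Hence $\alpha=\alpha_0$ and $w^2=2v^2/3$. There is one such orbit for each $k$, with

$$r=\frac{3M}{v^2},\qquad L=\frac{\sqrt3\,Mk}{v^2},\qquad E=\Omega-\frac23kv,\qquad \dot\phi^2=\frac{M}{r^3}. \tag{12}$$

We linearize at fixed $L$, using $w\cos\alpha=\sqrt{2Mk/L}\,S(\alpha)$ and $S'(\alpha_0)=0$:

$$\delta\dot k=\frac{\sqrt2\,kw}{r}\,\delta\alpha,\qquad \delta\dot\alpha=-\frac1{\sqrt3\,r}\left(\Omega''-\frac v{2k}\right)\delta k .$$

It follows that

$$\delta\ddot k=-\beta^2\dot\phi^2\,\delta k,\qquad \beta^2(k)=\frac{2k\,\Omega''}{\Omega'}-1. \tag{13}$$

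At fixed $L$ the energy is $\Omega-\sqrt{2M/L}\,k^{3/2}S(\alpha)$. The circular orbit is a strict minimum of this function when $\beta^2>0$, and a saddle when $\beta^2<0$.

**Result 2.** *For every dispersion relation, the circular orbits lie at $r=3M/v^2$ and obey Kepler's third law exactly. They are stable if $\beta^2>0$ and unstable if $\beta^2<0$.*

**Capture.** Consider a particle arriving from infinity, with $\omega_0<E<\omega_*$. For $k<K(E)$ we have $U<0$ and $U'>0$, and $U\to-\infty$ as $k\to0$. The particle therefore meets a regular end $k_1$ and passes to the inner arc. By Result 1, it is captured if and only if $U<\lambda$ for all $k>K(E)$. The threshold is

$$L_c(E)=\frac{4M}{3\sqrt3}\;\inf_{E<\omega<\omega_*}\frac{K(\omega)^3}{(\omega-E)^2}. \tag{14}$$

For $L>L_c$ the particle returns to infinity, unless the first root of $U=\lambda$ is multiple. The exceptional $\lambda$ are critical values of $U$, so they form a set of measure zero.

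Now $L_c(E)=0$ means that $U$ is unbounded on $[K(E),k_*)$. This is equivalent to

$$\limsup_{k\to k_*}\frac{\Omega(k)}{k^{3/2}}=\infty, \tag{15}$$

a condition independent of $E$.

If (15) holds, every interval $J$ has $k_2<k_*$, for any real $E$. Hence $r\ge L/k_2$ along the orbit. By (6), $|\dot k/k|$ is then bounded. In any finite time $k$ stays in a compact subset of $(0,k_*)$, so $|\dot{\mathbf x}|\le v+w$ stays bounded. The orbit thus exists for all $T$.

Suppose instead that (15) fails, that $k_*=\infty$, and that $0<L<L_c$. For $k>K(E)$ we have $0<U\le\lambda\sqrt{L/L_c}$. On the inner arc, $2-3\cos^2\alpha$ is then bounded below by a positive constant. Since $r<\sqrt3L/k$, Eq. (6) gives $\dot k\ge Ck^{5/2}$ with $C>0$. So $k\to\infty$ and $r\to0$ in finite time.

**Result 3.** *An incident non-radial particle is captured for $L<L_c(E)$ and is not captured for $L>L_c(E)$. If (15) holds, then $L_c=0$ at all energies, and every non-radial orbit is complete and stays a positive distance from $r=0$. If (15) fails, then $L_c>0$ at all energies. If in addition $k_*=\infty$, the incident particles with $L<L_c$ reach $r=0$ in finite time.*

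For $\Omega\sim k^z$ at large $k$, the singularity is thus avoided exactly when $z>3/2$.

At infinity $|\mathbf x\times\dot{\mathbf x}|\to vL/k$ and $|\dot{\mathbf x}|\to v$. The critical impact parameter and the capture cross-section are therefore

$$b(E)=\frac{L_c(E)}{K(E)},\qquad \sigma_{\rm cap}=\pi b(E)^2. \tag{16}$$

An outgoing ray with $L<L_c$, traced backwards along the outer arc, runs to $k_*$ instead of turning. Hence $b(E)$ is also the radius of the shadow.

### A. Null Geodesics

For $m=0$ we have $\omega_0=0$ and $K=\omega f/g$. In this subsection we impose the correspondence principle, $K(\omega)/\omega\to1$ as $\omega\to0$.

**(a.i) Radial Null Geodesics**

For $L=0$ we have $\cos\alpha=\pm1$. Equations (3) and (4) give $|\Omega-E|=wk$ and $\dot k/k=-w/2r$, so that

$$r=\frac{2Mk^2}{(\Omega-E)^2},\qquad T=-4M\int\frac{k^2\,dk}{|\Omega-E|^3}. \tag{17}$$

On a ray falling from infinity, $k$ decreases from $K(E)$ to $0$, and the integral converges at $k=0$. This ray reaches the singularity in finite time for every $f$ and $g$. The restriction to $L>0$ in Result 3 is therefore necessary.

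**(a.ii) Non-Radial Null Geodesics**

For $K=\omega$ the infimum in (14) is attained at $\omega=3E$, and we recover $b=3\sqrt3M$. For a constant index, $K=n\omega$, the same computation gives $L_c=3\sqrt3Mn^3E$. This agrees with the minimum of the function $h$ in Eq. (69) of Ref. [6], specialized to free fall in Schwarzschild spacetime.

*Recovering the dispersion relation.* Assume that $\beta^2\le0$ for all $k<k_*$. This says that $\Omega'/\sqrt k$ is non-increasing, or equivalently that $Q=K^{3/2}$ is a convex function of $\omega$. Convexity and $Q(0)=0$ give $Q(\omega)/(\omega-E)\ge Q(E)/E$ for $\omega>E$, so $b>0$. By (14) and (16),

$$K(\omega)^3\ge\frac{3\sqrt3}{4M}\,b(E)\,K(E)\,(\omega-E)^2\qquad(0<E<\omega).$$

Fix $\omega$. The tangent to $Q$ at $\omega$ vanishes at $E=\omega-Q/Q'$. This value is positive, because $Q$ is convex and $Q(\omega')/\omega'\to0$ as $\omega'\to0$. Since $Q$ lies above its tangent, $\omega$ attains the infimum (14) for this $E$, and the inequality becomes an equality. Therefore

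$$K=\mathcal R_bK,\qquad (\mathcal R_bK)(\omega)\equiv\sup_{0<E<\omega}\left[\frac{3\sqrt3}{4M}\,b(E)\,K(E)\,(\omega-E)^2\right]^{1/3}. \tag{18}$$

Fix $M$, and let $\|\cdot\|$ be the supremum norm on $(0,\bar\omega]$, for any $\bar\omega<\omega_*$. Comparing the brackets at each $E$ gives

$$\left\|\ln\frac{\mathcal R_{b_1}K_1}{\mathcal R_{b_2}K_2}\right\|\le\frac13\left\|\ln\frac{b_1}{b_2}\right\|+\frac13\left\|\ln\frac{K_1}{K_2}\right\|. \tag{19}$$

Let $K_1$ and $K_2$ satisfy our assumptions, with shadows $b_1$ and $b_2$. The last norm is finite by the correspondence principle. By (18) it also equals the left side, so

$$\left\|\ln\frac{K_1}{K_2}\right\|\le\frac12\left\|\ln\frac{b_1}{b_2}\right\|. \tag{20}$$

The constant cannot be improved. Take $K_2=\omega$ and $K_1=\omega\exp h(\epsilon\ln\omega)$ on $(0,\infty)$. Here $h$ is smooth, rises from $0$ to $\delta$ on $[0,1]$, and is constant elsewhere. For small $\epsilon$, $K_1^{3/2}$ is convex. By (12),

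$$b_1(E)=\frac{\sqrt3\,M\,K_1(\omega)\,K_1'(\omega)^2}{K_1(E)},\qquad E=\frac\omega3\,[1+O(\epsilon)].$$

Hence $\ln(b_1/b_2)=2h+O(\epsilon)$ uniformly. For large $\bar\omega$, the ratio of the two norms in (20) tends to $1/2$ as $\epsilon\to0$.

**Result 4.** *Among photon dispersion relations with $\beta^2\le0$, the shadow at energies up to $\bar\omega$ determines $f/g$ up to $\bar\omega$. The bound (20) holds, and its constant is optimal. By (19), the iterates of $\mathcal R_b$ starting from $K^{(0)}=\omega$ converge to $K$, with logarithmic error at most $3^{-N}\|\ln(f/g)\|$ after $N$ steps.*

*When is the structure unchanged?* We now drop the convexity assumption. Let $\omega_*=\infty$, and suppose that $b(E)=b_0>0$ for all $E$. Define

$$\eta(\omega)=\ln\frac{K(\omega)}{\omega},\qquad c(x)=\ln\frac{4x^3}{27(x-1)^2}\quad(x>1).$$

The function $c$ is non-negative and diverges as $x\to1$ and as $x\to\infty$. It vanishes only at $x=3$, where $c''=1/6$. Equations (14) and (16) read

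$$\eta(E)+\ln\frac{b_0}{3\sqrt3M}=\inf_{x>1}\,[\,3\eta(xE)+c(x)\,]. \tag{21}$$

First we let $E\to0$. The choice $x=3$ shows that the upper limit of the right side is at most $0$. For the lower limit, choose $\omega_1$ with $|\eta|<\delta$ on $(0,\omega_1]$. The bracket is at least $-3\delta$ when $xE\le\omega_1$. When $\omega=xE>\omega_1$, it is at least $\ln[4K(\omega)^3/(27E\omega^2)]$. This tends to infinity uniformly in $\omega$, because $b(\omega_1/2)>0$ bounds $K^3/\omega^2$ away from zero on $\omega>\omega_1$. The right side of (21) thus tends to $0$, and $b_0=3\sqrt3M$.

Next, the choice $x=3$ gives $\eta(E)\le3\eta(3E)$. Hence $\eta(\omega)\ge3^{-N}\eta(3^{-N}\omega)$, and letting $N\to\infty$ shows that $\eta\ge0$. In particular, the infimum in (21) is attained.

Finally, fix $\omega$ and apply (21) $N$ times, starting from $E=3^{-N}\omega$. If $x_0,\dots,x_{N-1}$ are the successive minimizers, then

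$$\delta_N\equiv\eta(3^{-N}\omega)=\sum_{j=0}^{N-1}3^jc(x_j)+3^N\eta(\tilde\omega_N),\qquad \tilde\omega_N=\omega\prod_{j=0}^{N-1}\frac{x_j}{3}. \tag{22}$$

All terms are non-negative and $\delta_N\to0$. Thus $c(x_j)\le3^{-j}\delta_N$, which for large $N$ implies

$$|\ln(x_j/3)|\le C\,3^{-j/2}\,\delta_N^{1/2},$$

with $C$ independent of $j$ and $N$. Summing over $j$ shows that $\tilde\omega_N\to\omega$. Equation (22) also gives $\eta(\tilde\omega_N)\to0$, so $\eta(\omega)=0$ by continuity.

Conversely, $f=g$ gives $\Omega=k$, and (3) is then the Hamiltonian of general relativity.

**Result 5.** *For photon dispersion relations defined at all energies, the following are equivalent: (i) the shadow has a positive radius independent of energy; (ii) $f=g$; (iii) all photon orbits are those of general relativity.*

*The two models of Ref. [2].* Put $a=l_p/2$. In the model DSR2, $f=g=1+a\omega$, and photon orbits are undeformed. In the model DSR1, $f=1$ and $g=1+a\omega$. Then $\Omega=k/(1-ak)$ and $k_*=1/a$, so (15) holds. The capture cross-section vanishes at every energy, and every non-radial photon stays at $r>aL$. Its circular orbits are

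$$r=3M(1-ak)^4,\qquad E=\frac{k(1-3ak)}{3(1-ak)^2},\qquad \beta^2=\frac{5ak-1}{1-ak}. \tag{23}$$

Those with $ak>1/5$ are stable and lie inside the horizon. The energy in (23) has its maximum $1/(24a)=E_p/12$ at $ak=1/5$, where $E_p=1/l_p$. Above this energy there is no photon sphere at all.

### B. Time-Like Geodesics

**(b.i) Radial Time-Like Geodesics**

The derivation of (17) did not use $m=0$. It gives the radial motion of massive particles as well. For $E\ne\omega_0$, the end $k\to0$ corresponds to $r\to0$ and is reached in finite time.

**(b.ii) Non-Radial Time-Like Geodesics**

For $\Omega=\sqrt{m^2+k^2}$, Eqs. (12) and (13) give $\beta^2=1-2v^2=1-6M/r$. Equation (14) gives $L_c\to4Mm$ as $E\to m$. These are the standard values. In DSR1 the momentum of a massive particle is again bounded by $1/a$, so Result 3 shows that no particle with $L>0$ is captured.

We now ask whether a deformation can make every bound orbit a closed curve, as in Bertrand's problem [11]. We follow the classical strategy of comparing nearly circular orbits with very eccentric ones [12]. Assume that $\beta^2>0$ for at least one $k$. Let $\Delta\phi$ be the advance of $\phi$ in one period of $(k,\alpha)$. A bound orbit is closed exactly when $\Delta\phi/2\pi$ is rational.

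Suppose that all bound orbits are closed. Near a circular orbit with $\beta^2>0$, the angle $\Delta\phi$ is continuous in $(E,L)$, and hence constant. By (13) it tends to $2\pi/\beta(k)$ at zero amplitude. Along the circular orbits $dL/dk=-\sqrt3M\beta^2/v^2\neq0$, so varying $L$ covers a neighbourhood of $k$.

It follows that $\beta^2$ is locally constant on the open set where it is positive. By continuity this set is also closed, so it is all of $(0,k_*)$. Integrating (13), we get

$$\Omega=\omega_0+Ak^z,\qquad A>0,\qquad \beta^2=2z-3>0. \tag{24}$$

For this relation $U$ is increasing when $E\ge\omega_0$, so bound orbits require $E<\omega_0$. Then $U$ has a single minimum $U_c$, at some $k_c$. With $y=\ln(k/k_c)$ and $\gamma=z-3/2$, Eq. (7) becomes

$$P_z(y)\equiv\frac{3e^{\gamma y}+2\gamma e^{-3y/2}}{2z}=\frac{S(\alpha)}{s},\qquad s=U_c\sqrt{\frac{L}{2M}}\in(0,S_0). \tag{25}$$

Every $s\in(0,S_0)$ occurs, even when $k_*$ is finite, since $k_c$ can be made small by taking $E$ close to $\omega_0$.

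Put $\nu=P_z'/P_z$. Differentiating (25) and using (10) gives $d\theta=-\frac32\,d\alpha/\nu$. Over a period $\Delta\phi=\Delta\theta$, and therefore

$$\Delta\phi_z(s)=\frac32\int_{S(\alpha)>s}\left[\frac1{\nu(y_+)}+\frac1{|\nu(y_-)|}\right]d\alpha, \tag{26}$$

where $y_-<0<y_+$ are the two roots of (25).

Let $s\to0$. At each $\alpha\in(0,\pi/2)$ we have $\nu(y_+)\to\gamma$ and $\nu(y_-)\to-3/2$. To exchange the limit and the integral, note that $\ln P_z$ is convex with a nondegenerate minimum. Hence $|\nu|\ge C\min(1,\sqrt t)$ with $C>0$, where $t=\ln(S/s)$. The integrand is uniformly bounded where $t\ge1$. Where $0<t<1$, the angle $\alpha$ approaches $0$ or $\pi/2$, and $|d\alpha/dt|=|S/S'|\to0$ uniformly. Since $t^{-1/2}$ is integrable, this region contributes nothing in the limit. Thus

$$\lim_{s\to0}\Delta\phi_z=\frac{3\pi}{4}\left(\frac1\gamma+\frac23\right)=\frac{\pi z}{2z-3}. \tag{27}$$

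The continuous function $\Delta\phi_z(s)$ must be constant, so (27) equals $2\pi/\sqrt{2z-3}$. This gives $z^2-8z+12=0$, that is, $z=2$ or $z=6$.

Both values do close all bound orbits. For $z=2$, put $\mu=1/2A$. Completing the square in (3) gives

$$H=\omega_0+\frac{(\mathbf p-\mu w\hat{\mathbf r})^2}{2\mu}-\frac{\mu M}{r}.$$

The field $w\hat{\mathbf r}$ is a gradient, so a canonical shift of $\mathbf p$ removes it. This is the familiar reduction to the Kepler problem, and $\Delta\phi_2=2\pi$.

For $z=6$ we have the identity

$$P_6(y)=\frac{e^{9y/2}+3e^{-3y/2}}{4}=P_2(-3y). \tag{28}$$

At equal $\alpha$ and $s$, the two values of $|\nu|$ for $z=6$ are therefore three times those for $z=2$, with their roles exchanged. Equation (26) gives $\Delta\phi_6=\Delta\phi_2/3=2\pi/3$.

**Result 6.** *Suppose that $\beta^2>0$ for some $k$. Then all bound orbits are closed if and only if $\Omega=\omega_0+Ak^2$ or $\Omega=\omega_0+Ak^6$. In the first case they are Kepler ellipses. In the second they close after one revolution and three radial oscillations.*

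The map $k\mapsto k^{-3}$ behind (28) is a momentum-space analogue of Bohlin's correspondence between the Kepler problem and the harmonic oscillator [13]. Neither relation in Result 6 is a small deformation of the relativistic one.

## IV. Discussion and Outlook

We have obtained the complete geodesic structure of the Schwarzschild black hole for arbitrary rainbow functions of the free-fall energy. Some features are universal: Kepler's third law, the relation $r=3M/v^2$, and the fate of radial infall. The global structure, in contrast, depends strongly on the dispersion relation.

For light, the conclusion of Ref. [2] that different particles see the same spacetime holds exactly when $f=g$. It holds for DSR2 and fails for DSR1, where the black hole captures no non-radial particle. The cross-section also vanishes for the $\kappa$-Poincaré photon relation $K=(1-e^{-\ell\omega})/\ell$ with $\ell>0$, and for Lifshitz scaling with $z=3$.

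These are statements about rays in the model (3), and they depend on the choice of the free-fall frame. When a low-energy ray that general relativity would capture turns back, it does so at Planckian momenta, where the ray description may fail. One can then place the cutoff $k_*$ at any trusted momentum. Results 1–4 apply to the truncated relation under their stated hypotheses, with capture meaning that the cutoff is reached. In particular, Result 4 applies to DSR1 on the range $ak<1/5$.

The separation (7) uses only spherical symmetry and the fact that the infall velocity is a power of $r$. It should therefore be useful for higher-dimensional black holes and for analogue flows. Rotating black holes will require a different method.
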